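# The Hassell–Tacy estimate without the wave parametrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassell and Tacy proved that Sogge's $L^p$ bound for eigenfunctions improves by a factor $(\log\lambda)^{-1/2}$ for all $p>2(n+1)/(n-1)$, on closed manifolds of nonpositive curvature and on closed surfaces without conjugate points. We give a short proof that works in every dimension whenever there are no conjugate points. Apart from textbook facts, it uses only Sogge's universal estimate. Bérard's long-time wave parametrix is replaced by one explicit function and Duhamel's formula.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, with Laplacian $\Delta\ge0$. Write $\|\cdot\|_{q\to p}$ for the operator norm from $L^q(M)$ to $L^p(M)$, and put
$$p_c=\frac{2(n+1)}{n-1},\qquad \sigma(p)=\frac{n-1}2-\frac np .$$
Sogge [So] proved that on every such manifold
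$$\big\|\mathbf 1_{[k,k+1)}(\sqrt\Delta)\big\|_{2\to p}\le C(1+k)^{\sigma(p)},\qquad k=0,1,2,\dots,\quad p_c\le p\le\infty. \tag{S}$$

**Theorem.** *Suppose that $M$ has no conjugate points, and let $p_c<p\le\infty$. Then for all $\lambda\ge2$,*
$$\big\|\mathbf 1_{[\lambda,\,\lambda+1/\log\lambda]}(\sqrt\Delta)\big\|_{2\to p}\le C_p\,\frac{\lambda^{\sigma(p)}}{(\log\lambda)^{1/2}} .$$
*In particular, $\|u\|_p\le C_p\lambda^{\sigma(p)}(\log\lambda)^{-1/2}\|u\|_2$ whenever $\Delta u=\lambda^2u$.*

Nonpositive sectional curvature excludes conjugate points, so this contains both cases of the main theorem of Hassell and Tacy [HT].

### Previous work

The theorem itself is known. For nonpositive curvature, and for surfaces without conjugate points, the case $p=\infty$ is due to Bérard [Be] and the range $p>p_c$ to Hassell and Tacy [HT]. Bonthonneau [Bo] extended both results to all manifolds without conjugate points. Canzani and Galkowski [CG] weakened the hypothesis further, using geodesic beams and a second microlocal calculus. Zhang [Z] recently obtained the sharp logarithmic gain for every $p>2$ on manifolds without conjugate points, using microlocal decompositions and long-time wave kernel estimates.

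The simplest earlier proof I know follows Bourgain, Shao, Sogge and Yao [BSSY, §5]; see also [CNS, §3]. A smoothed spectral projector is split into a short-time part and a long-time part. The short-time part is controlled by (S). The long-time part is controlled by interpolation from the kernel bound $O(e^{CT}\lambda^{(n-1)/2})$ for times up to $T$.

The difficulty lies in that kernel bound. As in [HT], it rests on Bérard's analysis of the Hadamard parametrix for the wave equation on the universal cover. This requires:

- an expansion in singular distributions, whose length grows with $n$;
- exponential bounds for the recursively defined coefficients and their derivatives;
- a pointwise exponential bound for the remainder;
- estimates for the Fourier transforms of the distributions.

### What is new

The contribution of this paper is a direct proof of a sufficient kernel bound, Proposition 2, which uses none of these four ingredients. It also uses no wave equation, stationary phase or microlocal calculus.

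We take the outgoing Euclidean Green's function, multiply it by a travelling cutoff, and transplant it to $M$. The result solves a Schrödinger equation with a point source, up to an explicit error. One term suffices in every dimension, for two reasons.

1. A heat operator is built into the spectral multiplier. It is a contraction on $L^\infty$, so it does not disturb the main term, and it lets us estimate the error in $L^1+L^2$ rather than pointwise.
2. One integration by parts in time shows that the accumulated error is a quasimode. The estimate (S) then bounds it by $e^{CT}\lambda^{n-3/2}$, compared with the trivial size $\lambda^{n-1}$.

For $n\ge3$ this bound is weaker than Bérard's, but any power saving is enough.

The other ingredients are borrowed, and are proved here for completeness. The splitting in §2 follows [HT, BSSY]. Interpolation against the exponent $p_c$ appears in [CNS] and [Z], and [Z] applies it to a weak kernel bound, as we do. The geometric estimates in §3 are standard; compare [Be], [Bo] and [Z, Lemma 3.1]. The transplanted Green's function is the first term of Hadamard's elliptic parametrix, used locally in [So, DKS]. For earlier uses of the Schrödinger group to represent spectral projectors, see [Ge].

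The only research result we assume is (S). It holds on the round sphere, where the logarithmic gain fails. We also use the Riesz–Thorin theorem, the maximum principle for the heat equation, basic Riemannian geometry [Ch], and the Hankel function asymptotics stated in (6).

Constants $C$ may change from line to line. They depend only on $(M,g)$, on fixed cutoff functions, and on $p$ when it occurs. Since always $T\ge1$, constants and powers of $T$ can be absorbed into $e^{CT}$.

## 2. Reduction to a kernel bound

For $\lambda\ge1$ define the commuting operators
$$H=\frac{\Delta-\lambda^2}{2\lambda},\qquad Q=e^{-\Delta/\lambda^2},\qquad W=Q(1+iH)^{-1}.$$
The heat operator $Q$ is a contraction on $L^2$ and on $L^\infty$. For $b\in C_c^\infty(\mathbb R)$ put $\hat b(\tau)=\int b(t)e^{-it\tau}dt$, so that $\hat b(H)=\int b(t)e^{-itH}dt$.

**Lemma 1.** *For $p_c\le p\le\infty$,*
$$\|Q\|_{1\to2}\le C\lambda^{n/2},\qquad \|W\|_{2\to p}\le C\lambda^{\sigma(p)}, \tag{1}$$
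$$\|Q^2\hat b(H)\|_{p'\to p}\le C\lambda^{2\sigma(p)}\|b-b''\|_{L^1(\mathbb R)}. \tag{2}$$

*Proof.* Decompose into unit spectral bands and apply (S) and Cauchy–Schwarz. For any bounded function $m$ this gives
$$\|m(\sqrt\Delta)\|_{2\to p}^2\le C\sum_{k\ge0}(1+k)^{2\sigma(p)}\sup_{[k,k+1]}|m|^2 .$$
Hence
$$\|Q\|_{1\to2}^2=\|Q\|_{2\to\infty}^2\le C\sum_k(1+k)^{n-1}e^{-2k^2/\lambda^2}\le C\lambda^n.$$
Since $|\mu^2-\lambda^2|/(2\lambda)\ge|\mu-\lambda|/2$ for $\mu\ge0$, we also get
$$\|W\|_{2\to p}^2\le C\sum_k\frac{(1+k)^{2\sigma(p)}e^{-2k^2/\lambda^2}}{(1+|k-\lambda|)^2}\le C\lambda^{2\sigma(p)},$$
because each numerator is at most $C\lambda^{2\sigma(p)}$.

Finally, $Q^2\hat b(H)=W\,\widehat{(b-b'')}(H)\,W^*$, and the middle factor has norm at most $\|b-b''\|_{L^1}$ on $L^2$. This gives (2). ∎

The next proposition is proved in §4.

**Proposition 2.** *Suppose that $M$ has no conjugate points. There is $A\ge1$ such that, for all $\lambda,T\ge1$ and all $\beta\in C^\infty_c(\mathbb R)$ supported in $[1,T]$,*
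$$\|Q^2\hat\beta(H)\|_{1\to\infty}\le e^{AT}\lambda^{n-3/2}\,\|\beta\|_{C^3}.$$

*Proof of the Theorem.* Put $T=(\log\lambda)/(4A)$. For bounded $\lambda$ the theorem follows from (S), so assume $T\ge1$.

Fix a real even $\phi\in C_c^\infty(-1,1)$ with $\hat\phi\ge0$ on $\mathbb R$ and $\hat\phi\ge1$ on $[-1,1]$. A multiple of the convolution square of a nonnegative even bump function will do. Fix also a real even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Write
$$\phi(t/T)=\alpha(t)+\beta(t)+\beta(-t),\qquad \alpha(t)=\chi(t)\phi(t/T),$$
with $\beta$ supported in $[1,T]$. Then $\|\alpha\|_{C^3}+\|\beta\|_{C^3}\le C$, and
$$T\,Q^2\hat\phi(TH)=Q^2\hat\alpha(H)+K+K^*,\qquad K=Q^2\hat\beta(H). \tag{3}$$

By (2), $\|Q^2\hat\alpha(H)\|_{p'\to p}\le C\lambda^{2\sigma(p)}$. By (2) and Proposition 2 respectively,
$$\|K\|_{p_c'\to p_c}\le CT\lambda^{2\sigma(p_c)},\qquad \|K\|_{1\to\infty}\le C\lambda^{2\sigma(\infty)-1/4}.$$
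Let $\theta=1-p_c/p>0$. Since $\sigma$ is affine in $1/p$, Riesz–Thorin gives
$$\|K^*\|_{p'\to p}=\|K\|_{p'\to p}\le CT\lambda^{-\theta/4}\lambda^{2\sigma(p)}\le C_p\lambda^{2\sigma(p)} .$$
So (3) yields $\|Q^2\hat\phi(TH)\|_{p'\to p}\le C_p\lambda^{2\sigma(p)}/T$.

Let $\Pi$ be the projector in the theorem. On its range, $0\le TH\le 2T/\log\lambda\le1$ and $Q^2\ge e^{-8}$. As $\hat\phi\ge0$, it follows that
$$\|\Pi f\|_2^2\le e^8\langle Q^2\hat\phi(TH)f,f\rangle\le C_p\,\frac{\lambda^{2\sigma(p)}}{T}\,\|f\|_{p'}^2 .$$
The theorem follows by duality. ∎

## 3. Transplanting functions from $\mathbb R^n$ to $M$

From now on $M$ has no conjugate points. Fix $x\in M$; all constants are uniform in $x$. Identify $T_xM$ isometrically with $\mathbb R^n$, with variable $z$ and $r=|z|$. By the Cartan–Hadamard theorem, $\exp=\exp_x:\mathbb R^n\to M$ is a covering map.

Let $\tilde g=\exp^*g$, with Laplacian $\tilde\Delta$ and volume element $J\,dz$. The function $J=(\det\tilde g_{ij})^{1/2}$ is smooth and positive, and $J(0)=1$. Put $V=J^{1/2}\tilde\Delta (J^{-1/2})$. For compactly supported $f$ on $\mathbb R^n$, define
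$$Ef(y)=\sum_{\exp z=y}J(z)^{-1/2}f(z),\qquad y\in M.$$

By Gauss's lemma, a radial function $f(r)$ has gradient $f'\partial_r$ and satisfies
$$\tilde\Delta f=-f''-\Big(\frac{n-1}r+\frac{\partial_rJ}{J}\Big)f'.$$
In the product rule for $\tilde\Delta(J^{-1/2}f)$, the cross term $-2f'\,\partial_r(J^{-1/2})$ cancels the term containing $\partial_rJ/J$. Thus, for $r>0$,
$$\tilde\Delta(J^{-1/2}f)=J^{-1/2}\Big(-f''-\frac{n-1}rf'+Vf\Big). \tag{4}$$

**Lemma 3.** *Let $T\ge1$ and $1\le q\le\infty$, and let $f$ be supported in $\{r\le T\}$. Then*
$$\sup_{r\le T}|V|\le e^{CT},\qquad \|Ef\|_{L^q(M)}\le e^{CT}\|f\|_{L^q(\mathbb R^n)}. \tag{5}$$

*Proof.* *Upper bounds for $\tilde g$.* Let $\Phi$ be the time-one geodesic flow on the compact set $B=\{v\in TM:|v|\le1\}$. Composition with $\Phi$ is a bounded linear operator on $C^3(B)$, so its $N$th power has norm at most $C^N$. Take $N=\lceil T\rceil$. For $u\in C^\infty(M)$, regarded as a function on $B$,
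$$u(\exp z)=(u\circ\Phi^N)(x,z/N),\qquad |z|\le T.$$
So the derivatives of $u\circ\exp$ of order at most three are bounded by $e^{CT}\|u\|_{C^3}$ on $\{r\le T\}$. By a partition of unity, $g$ is a finite sum of terms $u_0\,du_1\,du_2$ with $u_j\in C^\infty(M)$. Hence the $\tilde g_{ij}$ and their first two derivatives are bounded by $e^{CT}$ on $\{r\le T\}$. In particular $J\le e^{CT}$ there.

*Lower bound for $J$.* Along a ray from the origin, let $h=\frac1{n-1}\partial_r\log(r^{n-1}J)$ be the mean curvature of the geodesic spheres. It is smooth on all of $(0,\infty)$. Choose $\kappa>0$ with $\mathrm{Ric}\ge-(n-1)\kappa^2$. The traced Riccati equation gives
$$h'+h^2\le\kappa^2.$$
Suppose $h(r_0)<-\kappa$. Then $h$ decreases for $r\ge r_0$, and there $(1/h)'\ge1-\kappa^2/h(r_0)^2>0$. This is impossible, because $1/h$ stays negative. So $h\ge-\kappa$, which means that $e^{(n-1)\kappa r}r^{n-1}J$ is nondecreasing along rays. By compactness $J\ge c>0$ for $r\le1$. Therefore $J\ge e^{-CT}$ for $r\le T$.

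*Conclusion.* By Cramer's rule, $V$ is a fixed polynomial in $J^{-1}$, the $\tilde g_{ij}$ and their first two derivatives. This proves the bound for $V$.

Let $\rho=\min(1,\frac12\operatorname{inj}M)$ and $y\in M$. The ball $B(y,\rho)$ has volume at least $c>0$, and it lifts to disjoint isometric copies centred at the preimages of $y$. The copies centred in $\{r\le T\}$ lie in $\{r\le T+1\}$, whose $\tilde g$-volume is at most $e^{CT}$. So the sum defining $Ef(y)$ has at most $e^{CT}$ nonzero terms, which proves the case $q=\infty$. The case $q=1$ follows from $\|Ef\|_1\le\int J^{1/2}|f|\,dz$, and the others by interpolation. ∎

## 4. Proof of Proposition 2

Normalize $\|\beta\|_{C^3}=1$. We must bound $\|Q^2\hat\beta(H)\delta_x\|_\infty$ uniformly in $x$.

### Step 1: The Euclidean Green's function

The outgoing fundamental solution of the Helmholtz equation on $\mathbb R^n$ is
$$G(r)=\lambda^{n-2}F(\lambda r),\qquad F(s)=\tfrac i4(2\pi s)^{1-n/2}H^{(1)}_{n/2-1}(s),$$
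where $H^{(1)}_\nu$ is the Hankel function. It satisfies $G''+\frac{n-1}rG'+\lambda^2G=0$ for $r>0$. We need only the following classical facts [DLMF, §§10.6, 10.7, 10.17]:
$$\begin{aligned}
&F(s)=O(s^{3/2-n}), && -|S^{n-1}|\,s^{n-1}F'(s)\to1 && (s\to0),\\
&F(s)=O(s^{-(n-1)/2}), && F'(s)-iF(s)=O(s^{-(n+1)/2}) && (s\to\infty).
\end{aligned}\tag{6}$$
The first bound is deliberately crude, so that it covers the logarithmic singularity when $n=2$.

By (6), the function $|F(s)|/s+|F'(s)-iF(s)|$, with $s=|z|$, is integrable on the unit ball of $\mathbb R^n$ and square integrable outside it. Set $D=|G|/r+|G'-i\lambda G|$. Scaling gives
$$\|D\|_{L^1(r\le1/\lambda)}\le C\lambda^{-1},\qquad \|D\|_{L^2(r\ge1/\lambda)}\le C\lambda^{n/2-1}. \tag{7}$$

### Step 2: An approximate solution

For $0\le t\le T$ put
$$v_t=E\big[G(r)\,\beta(t+r)\big].$$
This is a smooth function of $t$ with values in $L^1(M)$, and $v_T=0$. We claim that, as distributions on $M$,
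$$(2i\lambda\partial_t+\Delta-\lambda^2)v_t=\beta(t)\delta_x+Ee_t, \tag{8}$$
where
$$e_t=-\Big(2(G'-i\lambda G)+\frac{n-1}rG\Big)\beta'(t+r)-G\,\beta''(t+r)+VG\,\beta(t+r).$$

To see this, let $w=J^{-1/2}G(r)\beta(t+r)$. For $r>0$, formula (4) and the equation for $G$ give
$$(2i\lambda\partial_t+\tilde\Delta-\lambda^2)w=J^{-1/2}e_t,$$
and the right side is integrable. Now take $u\in C^\infty(M)$ and put $\psi=u\circ\exp$, so that $\int_Mv_t\,\Delta u=\int w\,(\tilde\Delta\psi)\,J\,dz$. Green's formula on $\{r>\varepsilon\}$ produces the boundary term
$$\varepsilon^{n-1}\int_{S^{n-1}}\big[(w\,\partial_r\psi-\psi\,\partial_rw)J\big](\varepsilon\omega)\,d\omega .$$
By the first line of (6), this tends to $\beta(t)u(x)$ as $\varepsilon\to0$. This proves (8).

### Step 3: Duhamel's formula

Put $f_t=QEe_t$. Since $Q$ is smoothing, we may differentiate $e^{-itH}Qv_t$ in $L^2$. By (8),
$$2i\lambda\frac d{dt}\big(e^{-itH}Qv_t\big)=\beta(t)e^{-itH}Q\delta_x+e^{-itH}f_t .$$
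Integrate over $[0,T]$ and apply $Q$ once more:
$$Q^2\hat\beta(H)\delta_x=-2i\lambda\,Q^2v_0-QR,\qquad R=\int_0^Te^{-itH}f_t\,dt. \tag{9}$$

### Step 4: The main term

The function $G(r)\beta(r)$ is supported in $\{1\le r\le T\}$, where $|G|\le C\lambda^{(n-3)/2}$ by (6). Since $Q$ is a contraction on $L^\infty$, (5) gives
$$\|2\lambda Q^2v_0\|_\infty\le e^{CT}\lambda^{(n-1)/2}\le e^{CT}\lambda^{n-3/2}. \tag{10}$$
The last inequality uses $n\ge2$.

### Step 5: The error

The functions $e_t$ and $\partial_te_t$ are supported in $\{r\le T\}$. There $|G|\le TD$ and $|V|\le e^{CT}$, so
$$|e_t|+|\partial_te_t|\le e^{CT}D.$$
Split both functions at $r=1/\lambda$. Use $\|Q\|_{1\to2}\le C\lambda^{n/2}$ on the inner part and $\|Q\|_{2\to2}\le1$ on the outer part. By (5) and (7),
$$\|f_t\|_2+\|\partial_tf_t\|_2\le e^{CT}\lambda^{n/2-1}.$$

Since $iHe^{-itH}=-\partial_te^{-itH}$ and $f_T=0$, integration by parts gives
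$$(1+iH)R=f_0+\int_0^Te^{-itH}(f_t+\partial_tf_t)\,dt .$$
The group $e^{-itH}$ is unitary, so $\|(1+iH)R\|_2\le e^{CT}\lambda^{n/2-1}$. Now $QR=W(1+iH)R$, and (1) with $p=\infty$ yields
$$\|QR\|_\infty\le e^{CT}\lambda^{(n-1)/2}\lambda^{n/2-1}=e^{CT}\lambda^{n-3/2}. \tag{11}$$

Inserting (10) and (11) into (9) proves Proposition 2, and with it the Theorem. ∎
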